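\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Le}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Nearly optimal stability for an inverse random source problem\\ in an unknown medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Helmholtz equation in dimensions $d=2,3$ with an unknown smooth refractive index and an unknown microlocally isotropic Gaussian source whose support covers the inhomogeneity. The data are the far field of one realization of the source, in an arbitrarily small aperture and for wavenumbers in $(K/2,2K)$. Under an explicit generic condition on the source, we prove that the refractive index and the micro-correlation strength are both determined with error $O((\epsilon+K^{-d/2})^\nu)$ for every $\nu<1$, where $\epsilon$ is the data discrepancy. The medium need not be close to a known one, and it may have caustics and trapped rays. No method achieves an error of smaller order than $\epsilon+K^{-d/2}$, even when the medium is known. The proof shows that the correlations of the far field give the strength composed with a canonical transformation, and then identifies this transformation by means of Poisson brackets.
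\end{abstract}

\noindent\textbf{Key words.} increasing stability, inverse source problem, unknown medium, single realization, generalized Gaussian random function.

\smallskip
\noindent\textbf{AMS subject classifications.} 35R30, 35R60, 35P25, 78A46.

\section{Introduction}

In an inverse source problem one listens to waves from a distance and asks what emitted them. This is the situation in passive seismic imaging and in thermoacoustic tomography. One frequency does not determine a source. A band of frequencies does, and the stability improves as the band grows \cite{BLT,CIL}.

Rough sources are often modeled by the microlocally isotropic Gaussian fields of Lassas, P\"aiv\"arinta and Saksman \cite{LPS}. The covariance of such a field is a pseudo-differential operator with principal symbol $h(x)|\xi|^{-m}$, and one looks for the micro-correlation strength $h$. A single realization determines $h$ in the high-frequency limit; see \cite{LPS,CHL} for potentials, \cite{LLW} for sources and \cite{LLM} for both. Wang, Xu and Zhao \cite{WXZ} proved increasing stability for $h$ in a homogeneous medium, using ensemble correlations in all directions and assuming $m>d-1$. They asked what happens in an inhomogeneous medium. Qiu, Xu and Zhao \cite{QXZ} recently treated white noise sources in a \emph{known nontrapping} medium, again with ensemble data. Related estimates are given in \cite{MH} for uncorrelated sources and in \cite{WXZ2} for random potentials.

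In applications the medium is rarely known, and it is often the main object of interest. Recovering it together with the source is much harder, because it enters the principal part of the equation and bends the rays. For deterministic sources the linearized problem is unstable in every Sobolev scale \cite{SU}. Uniqueness has been proved under structural or monotonicity assumptions \cite{LU,KU,Mo}, and H\"older stability for classes of piecewise constant speeds \cite{KL}. Other results use white noise of known law observed for an infinite time \cite{HLOS}, point sources \cite{dHILS,ISTU}, or spectral data on compact manifolds \cite{FK}. We know of no earlier stability estimate for a general smooth medium containing an unknown distributed source.

This paper proves such an estimate, with an essentially optimal rate. Consider
\begin{gather}
\Delta u+k^2n(x)u=f\quad\text{in }\R^d,\quad d=2,3,\label{eq:H}\\
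\lim_{r\to\infty}r^{\frac{d-1}2}(\partial_ru-iku)=0,\quad r=|x|.\label{eq:S}
\end{gather}
Here $n$ is smooth, positive and equal to $1$ outside a compact set, and $f$ is microlocally isotropic of a given order $m\in\R$. Fix any nonempty open set $\Gamma\subset\mathbb S^{d-1}$. We observe the far-field pattern $u^\infty(\theta,k)$ for $\theta\in\Gamma$ and $K/2<k<2K$, generated by \emph{one} realization of $f$. Both $n$ and $h$ are unknown. Our main result, Theorem \ref{thm:main}, states that for every $\nu<1$ and every $l$, with probability $1-O(K^{-\infty})$,
\begin{equation}\label{eq:main}
\|n_1-n_2\|_{C^l}+\|h_1-h_2\|_{C^l}\lesssim(\epsilon_K+K^{-d/2})^\nu ,
\end{equation}
where $\epsilon_K$ is the discrepancy between the empirical correlations of the two far fields. Apart from a priori smoothness bounds, the only hypothesis is that one of the sources is active and nondegenerate near the convex hull of the inhomogeneity. Nondegeneracy is an explicit open and dense condition. There is no smallness or geometric assumption on the media. We also construct an estimator with the rate \eqref{eq:main} and prove a lower bound with $\nu=1$ for the known medium $n\equiv1$. Thus ignorance of the medium costs at most an arbitrarily small loss in the exponent.

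The proof has two parts. First, the correlations of one realization give the function $\tau=\sigma\circ\pi\circ\kappa$ up to an error $K^{-d/2}$. Here $\sigma=hn^{-1-m/2}$, $\pi(x,\xi)=x$, and $\kappa$ is the classical wave operator of the medium. This part combines the self-averaging principle of \cite{LPS,CHL} with Egorov's theorem, which Colin de Verdi\`ere \cite{CdV} applied to noise correlations. The second part contains the main new idea. Since $\kappa$ is canonical, Poisson brackets of $\tau$ with the free Hamiltonian produce a second function that depends only on the true position. The two functions identify the rays that come from a common point. Hence two media with nearly the same data are locally related by nearly conformal maps, and we show that these maps are close to the identity. No ray transform is inverted, which is why caustics, trapping and a small aperture do no harm.

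Section \ref{sec:pre} gives the assumptions and two elementary lemmas. Section \ref{sec:direct} treats the direct problem, and Section \ref{sec:corr} the correlations of one realization. The stability results are proved in Section \ref{sec:inv} and their optimality in Section \ref{sec:opt}. Section \ref{sec:con} concludes. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the fixed sets, the a priori constants and the displayed exponents. In particular, $C$ never depends on $K$.

\section{Preliminaries}\label{sec:pre}

Let $B_R=\{|x|<R\}$. Fix a compact convex set $\Sigma$ and an open set $\Omega$ with $\Sigma\subset\Omega\subset\subset B_R$. We use the Fourier transform $\hat v(\xi)=\int e^{-ix\cdot\xi}v\,dx$ and write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\medskip
\noindent\emph{Assumption (A). The index $n$ equals $1$ outside $\Sigma$, and $n\ge1/M_0$ and $\|n\|_{C^l}\le M_l$ for all $l$. The source $f$ is a real centered generalized Gaussian random function supported in $B_R$. Its covariance is a classical pseudo-differential operator with principal symbol $h(x)|\xi|^{-m}$, and its full symbol lies in a fixed bounded subset of $S^{-m}_{\rm cl}$.}

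\medskip
The last condition means that each seminorm of each homogeneous term and of each remainder is bounded by a prescribed constant. The lower order terms are unknown. An example is $f=\zeta(1-\Delta)^{-m/4}\dot W$, where $\dot W$ is white noise, $\zeta\in C_0^\infty(B_R)$ and $h=\zeta^2$. Set
\[
p(x,\xi)=\frac{|\xi|^2}{n(x)},\qquad \sigma=hn^{-1-m/2},\qquad \tilde\sigma=\frac{|\nabla\sigma|^2}{n},\qquad \omega=\nabla\sigma\times\nabla\tilde\sigma .
\]
For $d=2$ the cross product is the scalar $\det(\nabla\sigma,\nabla\tilde\sigma)$. The field $w=n^{-1/2}f$ has a classical covariance operator $C_w$ with principal symbol $\sigma p^{-m/2}$. Since $\E|\hat w(\xi)|^2$ is the integral in $x$ of the symbol of $C_w$, we have
\begin{equation}\label{eq:reg}
\E|\hat w(\xi)|^2\lesssim\langle\xi\rangle^{-m},\qquad \E\|w\|_{H^s}^2\lesssim1\quad\text{for } s<s_0:=\tfrac{m-d}2 .
\end{equation}

\noindent\emph{Assumption (B). There are $L\in\mathbb N$ and $c_0>0$ such that $\sum_{|\alpha|\le L}|\partial^\alpha\omega|\ge c_0$ in $\Omega$.}

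\medskip
So $\omega$ may vanish, but only to finite order. This is a generic condition.

\begin{Le}\label{le:gen}
For each $n$, the functions $h$ for which (B) holds with $L=2$ and some $c_0>0$ form an open dense subset of $C^\infty(\overline{B_R})$.
\end{Le}

\begin{proof}
Openness is clear. For density we apply Thom's transversality theorem \cite{GG} to $\sigma$: the jets of a generic function avoid any countable union of submanifolds of codimension greater than $d$. Thus, generically, the Hessian $H$ at each critical point $x_0$ is invertible and is not a multiple of the identity. The quadratic part of $\omega(x_0+x)$ is then $2n(x_0)^{-1}Hx\times H^2x\not\equiv0$.

Next consider jets with $\nabla\sigma\ne0$, say $\partial_1\sigma\neq0$. The expression $\omega_{12}=\partial_1\sigma\,\partial_2\tilde\sigma-\partial_2\sigma\,\partial_1\tilde\sigma$ is quasilinear of second order in $\sigma$, with the nonzero symbol $2n^{-1}(\nabla\sigma\cdot\xi)(\xi_2\partial_1\sigma-\xi_1\partial_2\sigma)$. The products of this symbol with $\xi_1,\dots,\xi_d$ are linearly independent. Hence the equations $\omega_{12}=0$, $\nabla\omega_{12}=0$ define a submanifold of codimension $d+1$ among these $3$-jets, which is generically avoided. Compactness of $\overline\Omega$ gives $c_0$.
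\end{proof}

For $0\le\delta\lesssim1$, we say that $g=O_*(\delta)$ on a set if $|\partial^\alpha g|\le C_{\alpha,\nu}\delta^\nu$ there for all $\alpha$ and all $\nu<1$. If $g$ is bounded in $C^\infty$ on a ball of fixed radius, or on a fixed convex body, then by interpolation it suffices to check $\alpha=0$. We use this fact without comment.

\begin{Le}\label{le:div}
Let $b,g$ be bounded in $C^\infty$ on a ball of fixed radius. Suppose that $\sum_{|\alpha|\le L}|\partial^\alpha b|\gtrsim1$ and $bg=O_*(\delta)$ there. Then $g=O_*(\delta)$ on the concentric ball of half the radius.
\end{Le}

\begin{proof}
Fix $z$ in the smaller ball and $N>L$. Let $b_N,g_N$ be the Taylor polynomials of degree $N-1$ at $z$, and let $\|\cdot\|$ be the supremum norm on $B(z,r)$ for small $r$. Then $\|b_N\|\gtrsim r^L$. Also $\|b_N\|\|g_N\|\le C_N\|b_Ng_N\|$, by scaling and compactness of the unit sphere in the space of these polynomials. Therefore $r^L|g(z)|\lesssim\delta^\nu+r^N$. Take $r$ comparable to $\delta^{\nu/N}$ and $N$ large.
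\end{proof}

For $a\in C_0^\infty(\R^d\times(\R^d\setminus0))$ and $K\ge1$, let $\Op_K(a)$ be the Weyl quantization of $a(x,\xi/K)$; see \cite{Zw}. With $\hat a$ the Fourier transform in the first variable,
\begin{equation}\label{eq:weyl}
\widehat{\Op_K(a)v}(\xi)=(2\pi)^{-d}\int\hat a\Big(\xi-\xi',\frac{\xi+\xi'}{2K}\Big)\hat v(\xi')\,d\xi' .
\end{equation}
An operator is called negligible if its norm $H^{-N}\to H^N$ is $O(K^{-N})$ for every $N$.

\section{Direct problem}\label{sec:direct}

We recall some standard facts \cite[Chapter 8]{CK}, \cite[Chapter 4]{DZ}. For $k>0$, problem \eqref{eq:H}--\eqref{eq:S} is uniquely solvable for compactly supported $f\in L^2$. The solution operator is given by limiting absorption and has a symmetric kernel. By elliptic regularity and duality it extends to compactly supported distributions, so it applies to each realization of $f$. Write $u(r\theta)=r^{-\frac{d-1}2}e^{ikr}(u^\infty(\theta,k)+o(1))$ and define the normalized far field $G$ by
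\[
u^\infty(\theta,k)=-C_dk^{\frac{d-3}2}G(k\theta),\qquad C_2=\frac{e^{i\pi/4}}{\sqrt{8\pi}},\quad C_3=\frac1{4\pi}.
\]
If $n\equiv1$, then $G=\hat f$.

The operators $P=-n^{-1/2}\Delta n^{-1/2}$ and $P_0=-\Delta$ are self-adjoint on $L^2(\R^d)$. The wave operator $U=\text{s-}\lim_{t\to+\infty}e^{itP}e^{-itP_0}$ is unitary and satisfies $PU=UP_0$. The norm $\|(1+P)^{s/2}\cdot\|_{L^2}$ is equivalent to the $H^s$ norm. Hence $e^{itP}$, $U$ and $U^*$ are bounded on every $H^s$, uniformly in $t$ and in the class (A).

\begin{Le}\label{le:far}
Let $F=U^*w$. Then $\hat F=G$ on $\R^d\setminus0$.
\end{Le}

\begin{proof}
Let $k=|\xi|$, and let $e(x,\xi)=e^{-ix\cdot\xi}+v$, where $v$ is the outgoing solution of $(\Delta+k^2n)v=-k^2(n-1)e^{-ix\cdot\xi}$. Since $(\Delta+k^2)u=f-k^2(n-1)u$, symmetry of the solution operator gives, in the bilinear pairing,
\begin{equation}\label{eq:recip}
G(\xi)=\hat f(\xi)-\langle u,k^2(n-1)e^{-ix\cdot\xi}\rangle=\langle f,e(\cdot,\xi)\rangle .
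\end{equation}
Put $P'=-n^{-1}\Delta=n^{-1/2}Pn^{1/2}$. Free waves decay locally, so $n^{-1/2}U=\text{s-}\lim e^{itP'}e^{-itP_0}$. For $\hat\phi\in C_0^\infty(\R^d\setminus0)$, taking this limit in the Abel sense gives
\begin{align*}
n^{-1/2}U\phi&=\phi+\lim_{\varepsilon\downarrow0}i\int_0^\infty e^{-\varepsilon t}e^{itP'}(P'-P_0)e^{-itP_0}\phi\,dt\\
&=(2\pi)^{-d}\int\hat\phi(\xi)\big[e^{ix\cdot\xi}-(P'-|\xi|^2+i0)^{-1}(P'-P_0)e^{ix\cdot\xi}\big]d\xi .
\end{align*}
The bracket is $\overline{e(x,\xi)}$. Hence $(F,\phi)=(f,n^{-1/2}U\phi)=(2\pi)^{-d}\int G\,\overline{\hat\phi}\,d\xi$.
\end{proof}

We now describe the classical counterpart of $U$. Let $\varphi_t$ be the Hamilton flow of $p$, and let $\varphi^0_t(y,\eta)=(y+2t\eta,\eta)$. For $\eta\ne0$ define
\[
\kappa(y,\eta)=\varphi_{-T}\varphi_T^0(y,\eta),
\]
where $T$ is so large that $y+2t\eta\notin\Sigma$ for $t\ge T$. The result does not depend on $T$. The map $\kappa$ is a symplectic diffeomorphism onto its image, which misses the forward trapped covectors. It commutes with dilations of the fibers and satisfies
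\[
p\circ\kappa=|\eta|^2,\qquad \varphi_t\circ\kappa=\kappa\circ\varphi^0_t .
\]
On a fixed compact set of points $(y,\eta)$, one value of $T$ serves for all media. Thus the derivatives of $\kappa$ there, and those of $\kappa^{-1}$ on the image, are bounded uniformly in the class (A), whether or not the medium is trapping.

The next lemma says that every point is seen from every direction.

\begin{Le}\label{le:vis}
There is a fixed $R_1\ge R$ such that for all $x\in B_R$ and $\theta\in\mathbb S^{d-1}$ there is $y$ with $|y|\le R_1$ and $\pi\kappa(y,\theta)=x$.
\end{Le}

\begin{proof}
Take a shortest geodesic of the complete metric $n\,dx^2$ from $x$ to the hyperplane $\{x'\cdot\theta=R\}$. Its length $\ell$ and its endpoint $x'$ are bounded in terms of $R$ and $M_0$. It meets the hyperplane orthogonally, hence with direction $\theta$, and $\kappa(x',\theta)=(x',\theta)$. On $\{p=1\}$ the flow $\varphi_t$ is the geodesic flow with speed $2$. So $x=\pi\varphi_{-\ell/2}(x',\theta)=\pi\kappa(x'-\ell\theta,\theta)$.
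\end{proof}

\begin{Le}\label{le:eg}
Let $a\in C_0^\infty(\R^d\times(\R^d\setminus0))$. There are smooth symbols $b_0=a\circ\kappa^{-1},b_1,b_2,\dots$, independent of $K$ and supported in $\kappa(\supp a)$, with the following property. For each $N$ and all sufficiently large $N'$,
\[
\Big\|U\Op_K(a)U^*-\sum_{j<N'}K^{-j}\Op_K(b_j)\Big\|_{H^{-N}\to H^N}\le CK^{-N}.
\]
For fixed $a$, the constant and the seminorms of the $b_j$ are uniform in the class (A).
\end{Le}

\begin{proof}
Put $V(t)=e^{itP/K}$ and $V_0(t)=e^{itP_0/K}$. Choose $\zeta\in C_0^\infty(\R^d)$ and $\chi\in C_0^\infty(\R^d\setminus0)$ with $\zeta(y)\chi(\eta)=1$ near $\supp a$, and let $X=\chi(D/K)\zeta$. Then $(1-X)\Op_K(a)$ is negligible. The kernel of $V_0(-t)X$ is
\[
\Big(\frac K{2\pi}\Big)^d\zeta(y)\int e^{iK((x-y)\cdot\eta-t|\eta|^2)}\chi(\eta)\,d\eta .
\]
If $T$ is large, then $|x-y-2t\eta|\gtrsim t$ on the supports for $x\in B_R$ and $t\ge T$. Integration by parts shows that the kernel and all its derivatives are $O((Kt)^{-\infty})$ there. The coefficients of $P-P_0$ are supported in $\Sigma$, so
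\[
\big(U-V(T)V_0(-T)\big)X=\frac iK\int_T^\infty V(t)(P-P_0)V_0(-t)X\,dt
\]
is negligible. Using this fact and its adjoint, we obtain modulo negligible operators
\[
U\Op_K(a)U^*\equiv V(T)V_0(-T)\Op_K(a)V_0(T)V(-T)=V(T)\Op_K(a\circ\varphi^0_{-T})V(-T).
\]
It remains to apply Egorov's theorem for the fixed time $T$ \cite[Chapter 11]{Zw}. The transport equations along $\varphi_t$ give compactly supported symbols $b_j$, with $b_0=a\circ\varphi^0_{-T}\circ\varphi_T$. The truncated sum solves the Heisenberg equation up to a symbol that is $O(K^{-N'+1})$ in the Schwartz class. Duhamel's formula and the boundedness of $V(t)$ on Sobolev spaces give the remainder bound. All these steps use only the bounds in (A).
\end{proof}

\section{Correlation data from a single realization}\label{sec:corr}

The measurement is the restriction of $G$ to the sector $S_K=\{k\theta:K/2<k<2K,\ \theta\in\Gamma\}$. Its natural size is
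\[
|G|_K=K^{\frac{m-d}2}\|G\|_{L^2(S_K)} .
\]
Fix $\theta_0\in\Gamma$ and $r_1>0$ with $\{|\eta-\theta_0|\le5r_1\}\subset S_1$, and set
\[
\cK_i=\{(y,\eta):|y|\le R_1+i,\ |\eta-\theta_0|\le ir_1\}\quad(0\le i\le4),\qquad\cK=\cK_4 .
\]
For $a\in C_0^\infty(\cK)$ define the empirical correlation
\[
\cC_K(G;a)=\frac{K^{m-d}}{(2\pi)^d}\int_{S_K}\int_{S_K}\hat a\Big(\xi-\xi',\frac{\xi+\xi'}{2K}\Big)G(\xi')\overline{G(\xi)}\,d\xi\,d\xi' .
\]
No expectation is taken. Schur's test gives
\begin{equation}\label{eq:raw}
|\cC_K(G;a)-\cC_K(G';a)|\lesssim\|a\|_{C^{d+1}}\,|G-G'|_K\,(|G|_K+|G'|_K).
\end{equation}
We call
\[
\tau(y,\eta)=\sigma(\pi\kappa(y,\eta))
\]
the apparent strength. It is the image of the source seen from the direction $\eta$ by an observer who takes the medium to be homogeneous. Put
\[
\ell_0(a)=\int a\,\tau\,|\eta|^{-m}\,dy\,d\eta,\qquad a^\sharp=a-(\eta\cdot\partial_\eta+d-m)a .
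\]
Passing from $a$ to $a^\sharp$ is a form of Richardson extrapolation. It removes the bias of order $1/K$, which involves the unknown subprincipal symbol.

\begin{Le}\label{le:corr}
There is an integer $J>d$ with the following property. For every $(n,f)$ satisfying (A), there are a linear functional $\ell_1$ and random variables $Z_K\ge1$, with $\E Z_K^q\lesssim1$ for each $q$, such that $|G|_K\le Z_K$ and, for all $a\in C_0^\infty(\cK)$,
\begin{equation}\label{eq:exp}
|\cC_K(G;a)-\ell_0(a)-K^{-1}\ell_1(a)|\le Z_KK^{-d/2}\|a\|_{C^J},\qquad|\ell_1(a)|\lesssim\|a\|_{C^J}.
\end{equation}
Moreover,
\begin{equation}\label{eq:sharp}
|\cC_K(G;a^\sharp)-\ell_0(a)|\lesssim Z_KK^{-d/2}\|a\|_{C^{J+1}} .
\end{equation}
\end{Le}

\begin{proof}
Let $A=U\Op_K(a)U^*$ and
\[
Q_K(a)=(2\pi)^dK^{m-d}(\Op_K(a)F,F)=(2\pi)^dK^{m-d}(Aw,w).
\]
By \eqref{eq:weyl} and Lemma \ref{le:far}, $Q_K(a)-\cC_K(G;a)$ is an integral over pairs with $\xi\notin S_K$ or $\xi'\notin S_K$. On the support of the integrand, $K+|\xi|+|\xi'|\lesssim|\xi-\xi'|$. So for large $J$ this difference is bounded by $CK^{-2}\|a\|_{C^J}\|w\|^2_{H^{s_0-1}}$. Since $\|w\|_{H^{s_0-1}}$ has bounded moments, it suffices to treat $Q_K$.

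\emph{The mean.} If $c_w$ is the Weyl symbol of $C_w$, then
\[
\E(\Op_K(b)w,w)=\tr(\Op_K(b)C_w)=\Big(\frac K{2\pi}\Big)^d\int b(x,\xi)\,c_w(x,K\xi)\,dx\,d\xi .
\]
Insert Lemma \ref{le:eg} and the classical expansion of $c_w$, and bound the remainder by \eqref{eq:reg}. For every $a\in C_0^\infty(\R^d\times(\R^d\setminus0))$ this gives
\begin{equation}\label{eq:mean}
\E Q_K(a)=\ell_0(a)+K^{-1}\ell_1(a)+O(K^{-2}),
\end{equation}
uniformly in the class (A). The leading term is $\int(a\circ\kappa^{-1})\sigma p^{-m/2}$, which equals $\ell_0(a)$ because $\kappa$ preserves volume. By the uniform boundedness principle, $\ell_1$ is a distribution. By the same principle, for $a\in C_0^\infty(\cK)$ both $\ell_1(a)$ and $K^2$ times the error in \eqref{eq:mean} are bounded by $C\|a\|_{C^J}$, with $C$ and $J$ uniform in the class.

Let $a_t(y,\eta)=a(y,t\eta)$. Since $\Op_K(a)=\Op_{tK}(a_t)$, we have $Q_K(a)=t^{d-m}Q_{tK}(a_t)$. Comparing coefficients in \eqref{eq:mean} gives $\ell_j(a)=t^{d-m-j}\ell_j(a_t)$ for $j=0,1$. Differentiating at $t=1$, we find
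\begin{equation}\label{eq:hom}
\ell_0(a^\sharp)=\ell_0(a),\qquad\ell_1(a^\sharp)=0 .
\end{equation}

\emph{The fluctuation.} By Wick's formula, the variance of $(Aw,w)$ is at most $2(\|AC_w\|^2_{\rm HS}+\|A^*C_w\|^2_{\rm HS})$. From \eqref{eq:weyl}, for some fixed $J_0$,
\[
\|AC_w\|_{\rm HS}\le\|\Op_K(a)\langle D\rangle^{-m}\|_{\rm HS}\,\|\langle D\rangle^mU^*C_w\|_{L^2\to L^2}\lesssim K^{d/2-m}\|a\|_{C^{J_0}},
\]
and likewise for $A^*$. All moments of a quadratic Gaussian polynomial are comparable \cite[Theorem 5.10]{Ja}. Hence $Y(a)=Q_K(a)-\E Q_K(a)$ satisfies $(\E|Y(a)|^q)^{1/q}\lesssim K^{-d/2}\|a\|_{C^{J_0}}$. To take the supremum over $a$, expand $a=\sum_{j\in\mathbb Z^{2d}}a_j\chi e_j$ in a Fourier series on a large cube, where $\chi$ is a fixed cutoff equal to $1$ on $\cK$ and supported in $\{\eta\ne0\}$. Then
\[
|Y(a)|\lesssim\|a\|_{C^J}\sum_j\langle j\rangle^{-J}|Y(\chi e_j)| .
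\]
For $J>J_0+2d$ the sum is $O(K^{-d/2})$ in every $L^q(\mathbb P)$. Since $K^{-2}\le K^{-d/2}$, this proves \eqref{eq:exp}, and \eqref{eq:sharp} follows from \eqref{eq:hom}.

Finally split $w=w_<+w_>$ at frequency $K$. The boundedness of $U^*$ on $H^{s_0\pm1}$ gives
\[
|G|_K\lesssim K^{-1}\|w_<\|_{H^{s_0+1}}+K\|w_>\|_{H^{s_0-1}} .
\]
By \eqref{eq:reg} the right side has bounded second moment, hence bounded moments of all orders. We include it in $Z_K$.
\end{proof}

\section{Inverse problem using far-field data}\label{sec:inv}

We first show that the apparent strength determines both $n$ and $h$. This part is deterministic. Let $(n_j,h_j)$, $j=1,2$, be two pairs allowed by (A), and suppose that the first satisfies (B). Set
\begin{equation}\label{eq:delta}
\delta=\sup\Big\{\Big|\int a\,(\tau_1-\tau_2)|\eta|^{-m}dy\,d\eta\Big|:\ a\in C_0^\infty(\cK),\ \|a\|_{C^{J+1}}\le1\Big\}.
\end{equation}
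Our aim is to prove that $n_1-n_2$ and $h_1-h_2$ are $O_*(\delta)$. By the a priori bounds we may assume that $\delta$ is small. After multiplication by a cutoff, $\tau_1-\tau_2$ is $O(\delta)$ in a fixed negative Sobolev space and bounded in all the others. So
\begin{equation}\label{eq:tau}
\tau_1-\tau_2=O_*(\delta)\quad\text{on }\cK_3 .
\end{equation}

Write $\Phi=\kappa_2\circ\kappa_1^{-1}$ as $\Phi(x,\xi)=(\psi(x,\xi),\Xi(x,\xi))$. This map is symplectic and homogeneous, so it preserves the form $\xi\cdot dx$. Also $p_2\circ\Phi=p_1$. Consequently
\begin{equation}\label{eq:can}
\xi\cdot\partial_\xi\psi=0,\qquad(\partial_x\psi)^T\Xi=\xi,\qquad\mu:=\frac{n_1(x)}{n_2(\psi)}=\frac{|\xi|^2}{|\Xi|^2}.
\end{equation}
Let $r_0=\frac14\dist(\Sigma,\R^d\setminus\Omega)$, and for $0\le i\le3$ put
\[
\Omega_i=\{x:\dist(x,\Sigma)<(i+1)r_0\},\qquad V_i=\kappa_1(\cK_i),\qquad W_i=V_i\cap\pi^{-1}(\Omega_i).
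\]
By the uniform bounds on the flows, $\Phi$ is bounded in $C^\infty$ on $V_3$. For the same reason there is a fixed $r>0$ such that, for $i\le2$,
\begin{equation}\label{eq:room}
(x,\xi)\in V_i,\ x\in\overline{\Omega_i}\quad\Longrightarrow\quad B(x,3r)\times B(\xi,3r)\subset W_{i+1}.
\end{equation}

The key step is that $\Phi$ almost maps fibers to fibers.

\begin{Le}\label{le:fib}
We have
\begin{equation}\label{eq:inv}
\sigma_1(x)-\sigma_2(\psi)=O_*(\delta),\qquad\tilde\sigma_1(x)-\tilde\sigma_2(\psi)=O_*(\delta)\quad\text{on }V_3,
\end{equation}
and $\partial_\xi\psi=O_*(\delta)$ on $W_2$.
\end{Le}

\begin{proof}
The first relation is \eqref{eq:tau} composed with $\kappa_1^{-1}$. With $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$, one computes $\{\sigma,\{\sigma,p\}\}=2\tilde\sigma$. Since $\kappa_j$ preserves brackets and $p_j\circ\kappa_j=|\eta|^2$,
\[
\tilde\sigma_j\circ\pi\circ\kappa_j=\tfrac12\{\tau_j,\{\tau_j,|\eta|^2\}\}.
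\]
The right side involves only $\tau_j$. So the second relation also follows from \eqref{eq:tau}.

Functions of position have vanishing brackets with each other. Pulling back by $\Phi$, we get $\{\sigma_2(\psi),\psi_i\}=\{\tilde\sigma_2(\psi),\psi_i\}=0$ for each component $\psi_i$. Taking the bracket of \eqref{eq:inv} with $\psi_i$ therefore gives
\[
\nabla\sigma_1\cdot\partial_\xi\psi_i=O_*(\delta),\qquad\nabla\tilde\sigma_1\cdot\partial_\xi\psi_i=O_*(\delta)\quad\text{on }V_3 .
\]
Let $\omega=\nabla\sigma_1\times\nabla\tilde\sigma_1$. If $d=2$, Cramer's rule gives $\omega\,\partial_\xi\psi_i=O_*(\delta)$. If $d=3$, we add the equation $\xi\cdot\partial_\xi\psi_i=0$ and get $(\xi\cdot\omega)\,\partial_\xi\psi_i=O_*(\delta)$. By (B), over $\Omega$ the scalar factor satisfies the hypothesis of Lemma \ref{le:div} in the variables $(x,\xi)$, with $L+1$ in place of $L$. That lemma and \eqref{eq:room} finish the proof.
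\end{proof}

It follows that $\psi(\cdot,\xi)$ is almost conformal. The case $d=3$ below is a quantitative form of the usual proof of Liouville's theorem.

\begin{Le}\label{le:conf}
On $W_2$ we have $(\partial_x\psi)^T\partial_x\psi=\mu I+O_*(\delta)$. Moreover, on $W_2$,
\[
\Delta_x\log\mu=O_*(\delta)\quad\text{if }d=2,\qquad\nabla_x^3(\mu^{-1/2})=O_*(\delta)\quad\text{if }d=3 .
\]
\end{Le}

\begin{proof}
Let $A=\partial_x\psi$. By Lemma \ref{le:fib}, $\partial_\xi A$ and $\partial_\xi\mu$ are $O_*(\delta)$. Differentiating $A^T\Xi=\xi$ gives $A^T\partial_\xi\Xi=I+O_*(\delta)$. So $A$ has a bounded inverse, $\partial_\xi\Xi=A^{-T}+O_*(\delta)$ and $\partial_\xi^2\Xi=O_*(\delta)$. Differentiating $|\Xi|^2=\mu^{-1}|\xi|^2$ twice in $\xi$ now gives $A^{-1}A^{-T}=\mu^{-1}I+O_*(\delta)$, which is the first claim.

For fixed $\xi$, the metric $A^TA$ is a pullback of the Euclidean metric and is therefore flat. Hence the curvature of $\mu\,dx^2$ is $O_*(\delta)$. For $d=2$ the Gauss curvature is $-(2\mu)^{-1}\Delta\log\mu$. For $d=3$, put $v=\mu^{-1/2}$. The trace-free Ricci tensor is $v^{-1}$ times the trace-free Hessian of $v$. Thus $\partial_i\partial_jv=\lambda I_{ij}+O_*(\delta)$ with $\lambda=\Delta v/3$. Choosing $j\neq i$, we get $\partial_i\lambda=\partial_j(\partial_i\partial_jv)+O_*(\delta)=O_*(\delta)$. So all third derivatives of $v$ are $O_*(\delta)$.
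\end{proof}

\begin{Prop}\label{prop}
We have $n_1-n_2=O_*(\delta)$ and $h_1-h_2=O_*(\delta)$ on $\R^d$.
\end{Prop}

\begin{proof}
Let $\lambda=\|n_1-n_2\|_{L^\infty}$. Gronwall's inequality gives $|\kappa_1-\kappa_2|\lesssim\|n_1-n_2\|_{C^1}$ on $\cK$. By Lemma \ref{le:vis}, $\pi(V_0)\supset B_R$. Together with \eqref{eq:inv}, these facts give
\begin{equation}\label{eq:gron}
\psi-x=O_*(\lambda)\ \text{ on }V_3,\qquad\sigma_1-\sigma_2=O_*(\delta+\lambda)\ \text{ on }\R^d .
\end{equation}
Since $h_j=\sigma_jn_j^{1+m/2}$, it suffices to prove $\lambda=O_*(\delta)$.

\emph{Step 1: a ray from each point.} Let $x\in\Sigma$ and choose $y$ as in Lemma \ref{le:vis} for the first medium and $\theta=\theta_0$. The ray $\kappa_1(y+2t\theta_0,\theta_0)$, $t\ge0$, starts over $x$. As $\Sigma$ is convex, the ray never returns after leaving $\Sigma$, and it continues as a straight line with direction $\theta_0$. Stop it at the point $z_0=(x_0,\theta_0)$ with $\dist(x_0,\Sigma)=r_0$. Since $z_0=\kappa_1(z_0)$, this part of the ray is the image under $\kappa_1$ of $[y,x_0]\times\{\theta_0\}\subset\cK_0$. It therefore has bounded length and lies in $V_0$, over $\overline{\Omega_0}$.

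Let $e$ be the gradient of $\dist(\cdot,\Sigma)$ at $x_0$. Convexity of this function gives $e\cdot\theta_0\ge r_0/(2R)$ and $\Sigma\subset\{x':(x'-x_0)\cdot e\le-r_0\}$. So the free forward rays from a neighborhood of $z_0$ of fixed size miss $\Sigma$. After decreasing $r$, we have $\Phi=\mathrm{id}$ on $B(x_0,3r)\times B(\theta_0,3r)$.

\emph{Step 2: propagation along the ray.} Choose points $z_i=(x_i,\xi_i)$, $0\le i\le M$, on the ray with $|z_{i+1}-z_i|\le r$, $x_M=x$ and $M\lesssim1$. Put
\[
E_i=\sup_{x'\in B(x_i,2r)}\big(|\psi(x',\xi_i)-x'|+|\mu(x',\xi_i)-1|\big).
\]
Then $E_0=0$, and $|n_1(x)-n_2(x)|\lesssim E_M$ by the definition of $\mu$. Fix $i<M$, write $B'=B(x_{i+1},r)$ and $B''=B(x_{i+1},2r)$, and regard $\psi$ and $\mu$ as functions of position with $\xi=\xi_{i+1}$. Since $B'\subset B(x_i,2r)$, Lemma \ref{le:fib} shows that $\psi-\mathrm{id}$ and $\mu-1$ are $O_*(\delta+E_i)$ on $B'$. We claim that for $\gamma\ge\delta+E_i$,
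\begin{equation}\label{eq:step}
\mu-1=O_*(\gamma)\ \text{ on }B''\quad\Longrightarrow\quad E_{i+1}=O_*(\gamma).
\end{equation}
Indeed, by Lemma \ref{le:conf} the matrix $g_{jk}=\partial_j\psi\cdot\partial_k\psi$ is then $I+O_*(\gamma)$ on $B''$. The identity $2\partial_j\partial_k\psi\cdot\partial_l\psi=\partial_jg_{kl}+\partial_kg_{jl}-\partial_lg_{jk}$ gives $\nabla^2\psi=O_*(\gamma)$. So $\psi-\mathrm{id}$ is affine up to $O_*(\gamma)$ on $B''$. It is $O_*(\gamma)$ on $B'$, hence also on $B''$.

Let $d=3$. By Lemma \ref{le:conf}, $\mu^{-1/2}-1$ is a quadratic polynomial up to $O_*(\delta)$ on $B''$. It is $O_*(\delta+E_i)$ on $B'$, hence also on $B''$. So \eqref{eq:step} gives $E_{i+1}=O_*(\delta+E_i)$. After $M$ steps we obtain $\lambda=O_*(\delta)$, and the proof is complete in this case.

Let $d=2$. After subtracting a Newtonian potential of size $O_*(\delta)$, the function $\log\mu$ is harmonic and bounded on $B(x_{i+1},3r)$. The three-ball inequality \cite{KM} and \eqref{eq:step} give $E_{i+1}\lesssim(\delta+E_i)^\beta$ for a fixed $\beta>0$. Hence $\lambda\lesssim\delta^{\beta'}$ for a fixed $\beta'>0$. In particular $\lambda$ is small.

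\emph{Step 3: improvement for $d=2$.} Put $\gamma_0=\delta+\lambda^2$ and $\Theta_j=(\sigma_j,\tilde\sigma_j):\R^2\to\R^2$. By \eqref{eq:gron}, $\Theta_1-\Theta_2=O_*(\delta+\lambda)$. Taylor's formula, \eqref{eq:inv} and \eqref{eq:gron} give
\[
D\Theta_1(x)\,(\psi(x,\xi)-x)=\Theta_1(x)-\Theta_2(x)+O_*(\gamma_0)\quad\text{on }V_3 .
\]
The main term on the right does not depend on $\xi$, and $\det D\Theta_1=\omega$. Let $(x,\xi)$ and $(x,\xi')$ be any two points of $W_1$ over the same $x$. They may lie on quite different rays. By \eqref{eq:room}, $\omega\,(\psi(\cdot,\xi)-\psi(\cdot,\xi'))=O_*(\gamma_0)$ on $B(x,3r)$. Lemma \ref{le:div} and the definition of $\mu$ yield
\begin{equation}\label{eq:single}
\log\mu(\cdot,\xi)-\log\mu(\cdot,\xi')=O_*(\gamma_0)\quad\text{on }B(x,r).
\end{equation}
Take a fixed finite partition of unity $\{\chi_j\}$ near $\overline{\Omega_0}$, with $\supp\chi_j\subset B(x^j,r)$ and $x^j\in\overline{\Omega_0}$. Choose $\xi^j$ with $(x^j,\xi^j)\in V_0$, and set $v=\sum_j\chi_j\log\mu(\cdot,\xi^j)$. By \eqref{eq:single}, $v-\log\mu(\cdot,\xi)=O_*(\gamma_0)$ at $x$ whenever $x\in\overline{\Omega_0}$ and $(x,\xi)\in W_1$. Lemma \ref{le:conf} then gives $\Delta v=O_*(\gamma_0)$ in $\Omega_0$.

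Since $\lambda$ is small, $|\psi-x|<r_0$ on $V_3$. So $\mu=1$ when $x\notin\Omega_0$, and $v=0$ on $\partial\Omega_0$. The maximum principle gives $|v|\lesssim\gamma_0^\nu$ in $\Omega_0$, and hence $|\mu-1|\lesssim\gamma_0^\nu$ on all of $W_1$, for every $\nu<1$. Now repeat Step 2, using \eqref{eq:step} with $\gamma=\gamma_0+E_i$. We obtain $\lambda\lesssim(\delta+\lambda^2)^\nu$ for every $\nu<1$. For $\nu>1/2$ and small $\lambda$, the term $\lambda^{2\nu}$ is absorbed by the left side. Thus $\lambda=O_*(\delta)$.
\end{proof}

We return to the random problem. For two far fields $G_1,G_2$ define the data discrepancy
\[
\epsilon_K=\sup\big\{|\cC_K(G_1;a)-\cC_K(G_2;a)|:\ a\in C_0^\infty(\cK),\ \|a\|_{C^J}\le1\big\}.
\]
By \eqref{eq:raw}, $\epsilon_K$ is small if the far fields are close. It is also small in other cases. For two independent realizations of the same model, \eqref{eq:exp} gives $\E\epsilon_K\lesssim K^{-d/2}$.

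\begin{Thm}\label{thm:main}
Let $d\in\{2,3\}$ and $m\in\R$, and let $\Gamma\subset\mathbb S^{d-1}$ be open and nonempty. Let $(n_1,f_1)$ and $(n_2,f_2)$ satisfy (A), with any joint law of $f_1$ and $f_2$, and let $(n_1,h_1)$ satisfy (B). For all $\nu\in(0,1)$ and $l,N\in\mathbb N$ there is $C$ such that, for every $K\ge1$, with probability at least $1-CK^{-N}$,
\[
\|n_1-n_2\|_{C^l}+\|h_1-h_2\|_{C^l}\le C\big(\epsilon_K+K^{-d/2}\big)^\nu .
\]
\end{Thm}

\begin{proof}
Let $Z_K^1,Z_K^2$ be given by Lemma \ref{le:corr}. By \eqref{eq:sharp}, the number \eqref{eq:delta} satisfies $\delta\lesssim\epsilon_K+(Z_K^1+Z_K^2)K^{-d/2}$. Choose $\nu'\in(\nu,1)$ and $t>0$ with $(d/2-t)\nu'\ge\nu d/2$. By Markov's inequality, $Z_K^1+Z_K^2\le K^t$ with probability at least $1-CK^{-N}$. On this event apply Proposition \ref{prop} with the exponent $\nu'$. The case $\epsilon_K\ge1$ follows from the a priori bounds.
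\end{proof}

The estimate improves as $K$ grows and contains no logarithmic term. The next theorem attains the same rate by a single procedure applied to noisy data.

\begin{Thm}\label{thm:est}
For each $K\ge1$ there is a measurable map $G'\mapsto(n_{G'},h_{G'})$ on $L^2(S_K)$, depending only on $K$, $\Gamma$ and the a priori class, with the following property. If $(n,f)$ satisfies (A) and (B), then for all $\rho\in[0,1]$, $\nu\in(0,1)$ and $l\in\mathbb N$,
\begin{equation}\label{eq:risk}
\E\sup_{|G'-G|_K\le\rho}\big(\|n_{G'}-n\|_{C^l}+\|h_{G'}-h\|_{C^l}\big)\lesssim\big(\rho+K^{-d/2}\big)^\nu .
\end{equation}
\end{Thm}

\begin{proof}
For a pair $(n',h')$ allowed by (A), with apparent strength $\tau'$, define the misfit
\[
\sup\Big\{\Big|\cC_K(G';a^\sharp)-\int a\,\tau'|\eta|^{-m}dy\,d\eta\Big|:\ a\in C_0^\infty(\cK),\ \|a\|_{C^{J+1}}\le1\Big\}.
\]
It is continuous in $G'$, and in $(n',h')$ for the $C^\infty$ topology. Fix a dense sequence of allowed pairs. Let $(n_{G'},h_{G'})$ be its first element whose misfit is within $K^{-d/2}$ of the infimum. By \eqref{eq:raw} and Lemma \ref{le:corr}, the misfit of the true pair is $\lesssim Z_K(\rho+K^{-d/2})$. The same bound then holds for the number $\delta$ associated with $(n,h)$ and $(n_{G'},h_{G'})$. Apply Proposition \ref{prop} and take expectations.
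\end{proof}

If all frequencies are available, we obtain an estimate in a fixed Sobolev norm of the data. It should be compared with the instability result of \cite{SU}, which concerns the linearized deterministic problem.

\begin{Coro}\label{cor}
Under the assumptions of Theorem \ref{thm:main}, let $s<(m-d)/2$ and
\[
\mathcal E^2=\int_{\xi/|\xi|\in\Gamma}\langle\xi\rangle^{2s}|G_1-G_2|^2\,d\xi .
\]
For every $\beta\in(0,\frac d{m-2s})$ and every $l$, there is an almost surely finite random constant $C$ such that
\[
\|n_1-n_2\|_{C^l}+\|h_1-h_2\|_{C^l}\le C\mathcal E^\beta .
\]
If also $\Gamma=\mathbb S^{d-1}$ and $n_1$ is nontrapping, then $\|f_1-f_2\|_{H^s}\le C\mathcal E^{\beta'}$ for some $\beta'>0$. The constant $C$ has finite moments of all orders, bounded independently of the joint law of $f_1$ and $f_2$.
\end{Coro}

\begin{proof}
For $t>0$, the variable $Z=\sup_{K\in\mathbb N}K^{-t}(Z_K^1+Z_K^2)$ has bounded moments of all orders. By \eqref{eq:raw} and Lemma \ref{le:corr},
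\[
\delta\lesssim ZK^t\big(K^{s_0-s}\mathcal E+K^{-d/2}\big)\quad\text{for all }K\in\mathbb N .
\]
We may assume $\mathcal E\le1$. Take $K$ comparable to $\mathcal E^{-2/(m-2s)}$, or let $K\to\infty$ if $\mathcal E=0$. With $t$ small, Proposition \ref{prop} gives the first claim.

For the second, let $G_3$ be the far field of $f_2$ in the medium $n_1$. Lemma \ref{le:far} and the boundedness of $U$ on $H^s$ give
\[
\|f_1-f_2\|_{H^s}\lesssim\mathcal E+\|\langle\xi\rangle^s(G_2-G_3)\|_{L^2}.
\]
Fix $s'\in(s,s_0)$. The region $|\xi|>K$ contributes at most $CK^{s-s'}\|f_2\|_{H^{s'}}$. For $k=|\xi|\le K$, the functions in \eqref{eq:recip} satisfy $e_2-e_1=-k^2\mathcal R(k)(n_2-n_1)e_2$, where $\mathcal R(k)$ is the outgoing inverse of $\Delta+k^2n_1$. Between cutoffs, $\mathcal R(k)$ is $O(1/k)$ on $L^2$ for $k\ge1$ by the nontrapping estimate \cite[Sections 4.6 and 6.2]{DZ}. For $k\le1$, $k^2\mathcal R(k)$ is bounded by the Lippmann--Schwinger equation. By elliptic regularity, $k^2\mathcal R(k)$ and $e_1$ are then polynomially bounded in $k$ in each local Sobolev space. Fix an integer $l\ge|s'|$. A Neumann series gives, for some $N$,
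\[
|G_2-G_3|\lesssim K^N\|n_1-n_2\|_{C^l}\|f_2\|_{H^{s'}}\quad\text{for }|\xi|\le K,
\]
provided that $K^N\|n_1-n_2\|_{C^l}$ is small. Here the constants depend on $n_1$. Take $K$ to be a small negative power of $\|n_1-n_2\|_{C^l}$ and use the first claim.
\end{proof}

\section{Optimality}\label{sec:opt}

We first show that the rate cannot be improved even if the medium is known. The argument is Le Cam's two-point method \cite[Chapter 2]{Ts}. Some noise must be allowed, since exact data extend analytically to all frequencies. Any power of $1/K$ is enough.

\begin{Thm}\label{thm:low}
Let $n\equiv1$, let $f$ satisfy (A) with $h\not\equiv0$, and let $N\in\mathbb N$. There is $c>0$ with the following property. For all large $K$ and all $\rho\in[K^{-N},1]$, there are $t\in(0,\frac12]$ and sources $f_1,f_2$, with the laws of $f$ and $(1-t)f$, such that
\[
\|h_1-h_2\|_{L^\infty}\ge c\,(\rho+K^{-d/2}),\qquad\mathbb P\big(|G_1-G_2|_K\le\rho\big)\ge\tfrac12 .
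\]
Consequently, for any estimator, the left side of \eqref{eq:risk} is at least $\frac c4(\rho+K^{-d/2})$ for one of the two sources.
\end{Thm}

\begin{proof}
We have $h_1-h_2=(2t-t^2)h$, so we need $t\gtrsim\max(\rho,K^{-d/2})$. If $\rho\ge K^{-d/2}$, take $f_1=f$, $f_2=(1-t)f$ and $t=c'\rho$ with $c'$ small, and use $\E|G|_K\lesssim1$.

Otherwise take $t=c'K^{-d/2}$. Let $\zeta\in C_0^\infty((-2R,2R)^d)$ equal $1$ near $\overline{B_R}$. Expanding $f$ in a Fourier series gives
\[
\hat f(\xi)=(4R)^{-d}\sum_{j\in\frac\pi{2R}\mathbb Z^d}\hat f(j)\,\hat\zeta(\xi-j).
\]
By \eqref{eq:reg}, the terms with $|j|>4K$ contribute $O(K^{-\infty})$ in mean to the norm $|\cdot|_K$. The vector $X=(\hat f(j))_{|j|\le4K}$ is centered Gaussian of real rank $D\lesssim K^d$. The relative entropy of the law of $(1-t)X$ with respect to that of $X$ is
\[
\tfrac D2\big((1-t)^2-1-2\log(1-t)\big)\lesssim K^dt^2 .
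\]
For small $c'$, Pinsker's inequality shows that the two vectors can be coupled so that they agree with probability at least $3/4$. Extend this coupling to $f_1,f_2$ by means of conditional laws. For large $K$ we get $|G_1-G_2|_K\le K^{-N}$ with probability at least $1/2$.

On the event $|G_1-G_2|_K\le\rho$, the function $G'=G_1$ is an admissible measurement for both sources. The two errors then add up to at least $\|h_1-h_2\|_{L^\infty}$, which gives the last claim.
\end{proof}

If $h$ satisfies (B), then both sources above satisfy it with $c_0$ replaced by $c_0/64$. So Theorems \ref{thm:est} and \ref{thm:low} determine the minimax rate for the pair $(n,h)$ up to an arbitrarily small loss in the exponent.

Finally, (B) cannot be replaced by positivity of $h$. The example uses a known device from lens rigidity, namely sliding a bump along a cylinder; see \cite{CH}.

\begin{Prop}
There are two models satisfying (A), for a suitable a priori class, with $h_1,h_2>0$ on $\overline\Omega$ and $n_1\ne n_2$, such that $\E\epsilon_K\lesssim K^{-1}$.
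\end{Prop}

\begin{proof}
Let $\Sigma$ be a ball centered at the origin. Let $n_0$ be a radial index equal to $|x|^{-2}$ near a closed shell $\{\log|x|\in I\}\subset\Sigma$. Put
\[
n_j=n_0+|x|^{-2}b(\log|x|-s_j),
\]
where $0\le b\in C_0^\infty(\R)$, $b\not\equiv0$, $s_1\neq s_2$, and both translates of $b$ are supported in the interior of $I$. With $s=\log|x|$, the metric in the shell is $N_j(s)(ds^2+d\theta^2)$, where $N_j=1+b(\cdot-s_j)$. An escaping ray with $p=1$ that meets the shell has angular momentum $\ell<1$. It therefore crosses the whole shell, staying in a plane through the origin. The crossing time and angle are
\[
\int_I\frac{N_j\,ds}{2\sqrt{N_j-\ell^2}}\qquad\text{and}\qquad\int_I\frac{\ell\,ds}{\sqrt{N_j-\ell^2}},
\]
which do not depend on $j$. Hence for each $(y,\eta)$ the points $\pi\kappa_1(y,\eta)$ and $\pi\kappa_2(y,\eta)$ either coincide or both lie in the shell.

Take $\zeta\in C_0^\infty(B_R)$ equal to $1$ on $\overline\Omega$, and $f_j=\zeta n_j^{1/2+m/4}(1-\Delta)^{-m/4}\dot W$. Then $\sigma_1=\sigma_2=\zeta^2$, so $\tau_1=\tau_2$. The claim follows from \eqref{eq:exp}.
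\end{proof}

\section{Conclusion}\label{sec:con}

One realization of a random source, observed in a small aperture and one frequency band, determines both the strength of the source and the medium that contains it. The stability is almost Lipschitz, and the rate in $K$ is optimal up to an arbitrarily small loss.

Several questions remain open. The source has to cover the inhomogeneity, and the constants rely on bounds for derivatives of high order. The lower bound concerns the strength, so the index alone may be recoverable at a faster rate. It would also be useful to find the sharp rates under finite smoothness and to treat anisotropic and elastic media.

\end{document}
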